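# Hook formulas of arbitrary genus for steep tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Chapuy and Corteel proved a hook formula for steep domino tilings in which the weight of a flip depends only on its diagonal. We let the weight depend also on the position along the diagonal. For Fock's weights on an M-curve of any genus, we determine when the partition function is finite and evaluate it as a product over hooks times a ratio of theta functions. This covers every positive weighting that is periodic along the strip. With one free boundary, we prove a Littlewood-type formula for curves with an involution. For all four boundary conditions, we give a factorization with one independent variable per face.

## 1. Introduction

### 1.1 The model

Write $\mu\prec_\eta\lambda$ if $\lambda/\mu$ is a horizontal strip ($\eta=+1$) or a vertical strip ($\eta=-1$). A *word* is a sequence of $L$ letters $(w_i,\eta_i)\in\{\pm1\}^2$. We call $w_i$ the sign of the letter and $\eta_i$ its type. A *configuration* is a sequence of partitions $\lambda^0,\dots,\lambda^L$ with
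$$\lambda^{i-1}\prec_{\eta_i}\lambda^i\ \text{ if } w_i=+,\qquad \lambda^{i}\prec_{\eta_i}\lambda^{i-1}\ \text{ if } w_i=-.$$
There are four boundary conditions:

- *pure*: $\lambda^0=\lambda^L=\emptyset$;
- *mixed*: $\lambda^0=\emptyset$;
- *free*: no condition;
- *periodic*: $\lambda^0=\lambda^L$. Here the indices $0$ and $L$ are identified, and we assume that both signs occur.

A *site* is an index $m$ for which the boundary condition does not prescribe $\lambda^m=\emptyset$.

For even $L$ and $\eta_i=(-1)^{i+1}$, configurations are exactly the steep tilings with asymptotic data $w$ [BCC, Proposition 6 and §6]. General types give the extended model of [BCC, §7], which includes plane partitions.

Let $n_k(\lambda)$ be the number of boxes of $\lambda$ of content (column minus row) $k$. For a sequence $X=(X_k)_{k\in\mathbb Z}$ put $X^\lambda=\prod_kX_k^{n_k(\lambda)}$. An ascending flip on diagonal $m$ adds a box to $\lambda^m$, and the content of the box is the position of the flip along the diagonal. Giving weight $X_{m,k}$ to a flip at the face $(m,k)$ of the dimer graph therefore gives the partition function
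$$Z=\sum_{\text{configurations}}\ \prod_{\text{sites }m}X_m^{\lambda^m},\qquad X_m=(X_{m,k})_{k\in\mathbb Z}.$$

A *hook* is a pair $i<j$ with $w_i=+$ and $w_j=-$. It is *even* if $\eta_i=\eta_j$.

### 1.2 Previous results

The main theorem of [BCC] (Theorems 2 and 3, extended in §7) states that if $X_{m,k}=x_m$ for all $k$, then
$$Z^{\rm pure}=\prod_{\text{hooks }(i,j)}(1-\eta_i\eta_j\,x_i\cdots x_{j-1})^{-\eta_i\eta_j}.\tag{1}$$
That paper gives similar products for the other three boundary conditions. The theory was developed for rail yard graphs [BBCCR] and free boundary Schur processes [BBNV], still with weights constant along diagonals. The Macdonald deformation [LV] goes in a different direction, which we do not consider.

For weights that vary along diagonals, the best results I know are the following.

- For the Aztec diamond, arbitrary weights can be handled recursively [Pr, Spe]. Boutillier and de Tilière [BT] proved a product formula for Fock's weights [Fo] in any genus. Berggren, Borodin and George [BBG] found the inverse Kasteleyn matrix with these weights on a larger class of finite graphs.
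- Aggarwal, Borodin, Petrov and Wheeler [ABPW] and Naprienko [Na] proved Cauchy identities with inhomogeneous rational (genus $0$) weights.
- For finite lozenge tilings, Borodin, Gorin and Rains [BGR] treated elliptic weights on a hexagon. Kamioka [Ka] obtained products for bounded reverse plane partitions from solutions of the discrete Toda equation.
- Spiridonov [Spi] summed single series in any genus by telescoping with Fay's identity.

### 1.3 What is new

**Theorem 1** extends (1) to every word and every genus, with a necessary and sufficient condition for convergence. It contains both (1) and the Aztec diamond case of [BT]. It allows even hooks, which produce infinitely many tilings and do not occur for the Aztec diamond.

By **Corollary 2**, Theorem 1 applies to all positive weightings of steep tilings that are periodic along the strip. This connects the hook formula with periodic weights such as those of [CY], as asked at the end of [BCC]. **Corollary 3** gives genus $g$ versions of the generating functions of plane partitions and pyramid partitions.

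**Theorem 4** is a closed formula with one free boundary, in every even genus. I know of no earlier formula of this kind in higher genus.

**Theorem 5** treats all four boundary conditions with one independent variable per face. Its factors are defined recursively. I do not obtain closed theta function formulas in the free and periodic cases.

## 2. The closed formulas

### 2.1 M-curves

An M-curve is a compact Riemann surface $\Sigma$ of genus $g$ with an antiholomorphic involution whose fixed set consists of $g+1$ ovals $C,C_1,\dots,C_g$. Take $C_1,\dots,C_g$, oriented coherently as boundary components of one half of $\Sigma$, as $A$-cycles. Take anti-invariant $B$-cycles. All divisors below are supported on $C$.

We use the following standard facts [Fay, Chapters II and VI; BCT]. The period matrix is purely imaginary. The Riemann theta function $\theta$ is positive on $(\mathbb R/\mathbb Z)^g$. The Abel map $\operatorname{Ab}$ sends divisors of degree $0$ into this real torus.

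Fix $t\in\mathbb R^g$ and put
$$\tau(D)=\theta(t+\operatorname{Ab}D),\qquad e(x,y)=|E(x,y)|,$$
where $E$ is the prime form, computed along $C$ in a fixed smooth parametrization of $C$. Then $\tau$ lies between two positive constants. The function $e$ is symmetric, and is smooth and positive off the diagonal.

For distinct points $x_1,\dots,x_4$ in cyclic order and $\deg D=-2$, Fay's trisecant identity reads
$$e_{13}e_{24}\,\tau_{13}\tau_{24}=e_{12}e_{34}\,\tau_{12}\tau_{34}+e_{14}e_{23}\,\tau_{14}\tau_{23},\tag{2}$$
where $e_{ij}=e(x_i,x_j)$ and $\tau_{ij}=\tau(D+x_i+x_j)$. In genus $0$ we have $C=\mathbb R\cup\{\infty\}$ and $\tau=1$, and $e$ is the chordal distance.

For $D=\sum n_xx$ and $D'=\sum n'_yy$, define the symmetric bimultiplicative pairing
$$\langle D,D'\rangle=\prod_{x\ne y}e(x,y)^{n_xn'_y}.$$

### 2.2 Fock weights

Choose disjoint closed arcs $I_a,I_b\subset C$, possibly single points. Call the two complementary open arcs $J_+$ and $J_-$, and order each of them from $I_a$ towards $I_b$. Choose arbitrary points
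$$a_j\in I_a,\quad b_j\in I_b\quad(j\in\mathbb Z+\tfrac12),\qquad u_i\in J_{\eta_i}\quad(1\le i\le L).$$
Put
$$r_m=\sum_{i\le m,\ w_i=+}\eta_i,\qquad s_m=-\sum_{i\le m,\ w_i=-}\eta_i,\qquad 
v_i=\begin{cases}a_{r_i-\eta_i/2}&\text{if }w_i=+,\\ b_{s_i+\eta_i/2}&\text{if }w_i=-,\end{cases}$$
$$\delta_i=\eta_i(u_i-v_i),\qquad \Delta_m=\delta_1+\dots+\delta_m,\qquad \Delta^\pm=\sum_{w_i=\pm}\delta_i .$$
Define divisors $\mathbf a(n)$, $n\in\mathbb Z$, by $\mathbf a(0)=0$ and $\mathbf a(n+1)-\mathbf a(n)=a_{n+1/2}$. Define $\mathbf b(n)$ likewise. The face $(m,k)$ carries the degree $0$ divisor
$$D_{m,k}=\sum_{i\le m}\eta_iu_i-\mathbf a(r_m+k)+\mathbf b(s_m+k).\tag{3}$$
In particular $D_{m,0}=\Delta_m$.

Write $D=D_{m,k}$, $r=r_m+k$ and $s=s_m+k$. For $\eta=\pm1$ and $x\in J_+\cup J_-$, set
$$\psi^\eta_{m,k}(x)=\frac{K(x,b_{s-\eta/2})\,K(b_{s+\eta/2},a_{r+\eta/2})}{K(x,a_{r+\eta/2})},\qquad K(x,y)=\frac{\tau(D+\eta(x-y))}{e(x,y)}.$$
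The *Fock weights* are the positive numbers
$$X_{m,k}=\frac{\psi^{-\eta_m}_{m,k}(u_m)}{\psi^{\eta_{m+1}}_{m,k}(u_{m+1})}.\tag{4}$$

For steep tilings, put $\eta=\eta_{m+1}=-\eta_m$, $a=a_{r+\eta/2}$ and $b=b_{s-\eta/2}$. Then (4) becomes
$$X_{m,k}=\frac{e(u_m,a)\,e(u_{m+1},b)}{e(u_m,b)\,e(u_{m+1},a)}\cdot\frac{\tau(D+\eta(u_m-b))\,\tau(D+\eta(u_{m+1}-a))}{\tau(D+\eta(u_m-a))\,\tau(D+\eta(u_{m+1}-b))}.\tag{5}$$
This is the alternating product around the face of Fock's edge weights $e(x,y)/(\tau(D_f)\tau(D_{f'}))$. Here $f,f'$ are the faces bordering the edge and $D_f-D_{f'}=x-y$.

### 2.3 Pure boundary conditions

**Theorem 1.** *For any word and the weights (4), $Z^{\rm pure}$ is finite if and only if $u_i<u_j$ for every even hook $(i,j)$. In that case*
$$Z^{\rm pure}=\frac{\tau(\Delta^-)}{\tau(\Delta_L)}\prod_{w_i=+}\frac{\tau(\Delta_i)}{\tau(\Delta_{i-1})}\prod_{\text{hooks }(i,j)}\left(\frac{e(u_i,v_j)\,e(v_i,u_j)}{e(u_i,u_j)\,e(v_i,v_j)}\right)^{\eta_i\eta_j}.\tag{6}$$

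The hook factor in (6) is $\langle\delta_i,\delta_j\rangle^{-1}$.

To recover (1), take $g=0$, $a_j\equiv0$, $b_j\equiv\infty$ and $J_+=(0,\infty)$. Then $X_{m,k}=|u_m/u_{m+1}|$, and the hook factor is $(1-u_i/u_j)^{-\eta_i\eta_j}$.

**Corollary 2.** *Consider pure steep tilings with any asymptotic data and any positive weights satisfying $X_{m,k+n}=X_{m,k}$ for some $n\ge1$. These weights have the form (5) for some M-curve. Hence Theorem 1 decides whether $Z^{\rm pure}$ is finite, and evaluates it.*

Next take $I_a=\{a\}$, $I_b=\{b\}$ and the infinite word $\cdots+++---\cdots$. Counting from the centre, let the plus letters have types $\eta_i$ and points $u_i$, and let the minus letters have types $\eta'_j$ and points $u'_j$. Normalize the divisors so that the face of content $0$ on the central diagonal has $D=0$. Sum over configurations with finitely many boxes.

**Corollary 3.** *Suppose that $u_i<u'_j$ whenever $\eta_i=\eta'_j$, and that $\sum_i\operatorname{dist}(u_i,a)$ and $\sum_j\operatorname{dist}(u'_j,b)$ are finite. Put $\xi=\sum_i\eta_i\operatorname{Ab}(u_i-a)$ and $\zeta=\sum_j\eta'_j\operatorname{Ab}(u'_j-b)$. Then*
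$$Z=\frac{\theta(t)\,\theta(t+\zeta-\xi)}{\theta(t-\xi)\,\theta(t+\zeta)}\prod_{i,j\ge1}\left(\frac{e(u_i,b)\,e(a,u'_j)}{e(u_i,u'_j)\,e(a,b)}\right)^{\eta_i\eta'_j}.$$

In genus $0$, take $a=0$, $b=\infty$, $u_i=\eta_iq^{i-1/2}$ and $u'_j=\eta'_jq^{1/2-j}$. Constant types give MacMahon's formula for plane partitions. Alternating types give Young's formula for pyramid partitions [Yo].

### 2.4 One free boundary

Let $\sigma$ be a holomorphic involution of $\Sigma$ that commutes with the real structure. Assume that it maps $C$ to itself reversing orientation, and maps no other oval to itself.

Such curves exist in every even genus. Take the Schottky double of a disc with $g$ round holes, placed symmetrically about a diameter that misses them. Let $\sigma$ be the reflection in that diameter composed with the real structure.

Write $\bar x=\sigma x$, and parametrize $C$ so that $\sigma$ is an isometry. Assume $\sigma I_a=I_b$. Then $\sigma$ reverses each arc $J_\pm$ and fixes one point $o_\pm$ in it.

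On homology, $\sigma C_j=-C_{\pi(j)}$ for a fixed-point-free involution $\pi$ of $\{1,\dots,g\}$. The normalized differentials therefore satisfy $\sigma^*\omega_j=-\omega_{\pi(j)}$. The period matrix is $i$ times their Gram matrix, so it is invariant under $\pi$. It follows that
$$\theta(\pi z)=\theta(z),\qquad \operatorname{Ab}(\sigma D)=-\pi\operatorname{Ab}D,\qquad e(\bar x,\bar y)=e(x,y).$$
The last equality uses the fact that the prime form does not depend on the odd characteristic used to define it.

Call a degree $0$ divisor $D$ *self-dual* if
$$\tau(D+D')=\tau(D+o_+-o_--\sigma D')\quad\text{for all $D'$ of degree }0.\tag{7}$$
Put $z=t+\operatorname{Ab}D$ and $h=\operatorname{Ab}(o_+-o_-)$. Then (7) holds whenever $\pi z=z+h$ modulo $\mathbb Z^g$. Since $\pi h=-h$ and $\pi$ has no fixed point, for any given $D$ this equation holds on a torus of values of $t$ of dimension $g/2$.

**Theorem 4.** *Assume that $b_{s_L+j}=\sigma a_{r_L+j}$ for all $j$, and that $\Delta_L$ is self-dual. Use the weights (4) for $1\le m\le L$, with $u_{L+1}=o_+$ and $\eta_{L+1}=+1$.*

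*Then $Z^{\rm mixed}$ is finite if and only if $u_i<u_j$ for every even hook and $u_i<o_{\eta_i}$ for every plus letter. In that case*
$$Z^{\rm mixed}=\sqrt{\frac{\tau(\Delta^-+\sigma\Delta^+)}{\tau(\Delta_L)}}\ \prod_{w_i=+}\frac{\kappa_i\,\tau(\Delta_i)}{\tau(\Delta_{i-1})}\prod_{\text{hooks }(i,j)}\frac1{\langle\delta_i,\delta_j\rangle}\prod_{\substack{i<j\\ w_i=w_j=+}}\frac1{\langle\delta_i,\sigma\delta_j\rangle},\tag{8}$$
*where $\kappa_i=\langle\delta_i,\ \sigma\delta_i+o_+-o_-\rangle^{-1/2}$.*

To recover the mixed formula of [BCC], take $g=0$, $\sigma x=1/x$, $o_\pm=\pm1$, $a_j\equiv0$ and $u_i=\eta_ix_i\cdots x_L$. Then $X_{m,k}=x_m$, $\kappa_i=1/(1-|u_i|)$, and $\langle\delta_i,\sigma\delta_j\rangle=(1-u_iu_j)^{\eta_i\eta_j}$ for plus letters.

## 3. Arbitrary face weights

### 3.1 The exchange identity

Fix types $\eta,\eta'$ and a sequence $X=(X_k)$. Define
$$S_k=\begin{cases}1+X_k&\text{if }\eta\ne\eta',\\ 1+X_k+X_kX_{k+\eta}+X_kX_{k+\eta}X_{k+2\eta}+\cdots&\text{if }\eta=\eta',\end{cases}$$
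$$A_k=\frac{X_kS_{k+\eta'}}{S_k},\qquad B_k=\frac{X_kS_{k+\eta}}{S_k},\qquad Y_k=\frac{S_{k-\eta}}{X_kS_{k+\eta'}}.\tag{9}$$
If $\eta=\eta'$, then $S_k=1+X_kS_{k+\eta}$, and so
$$A_k=B_k,\qquad S_k=\frac1{1-A_k},\qquad Y_k=\frac{S_{k-\eta}}{A_kS_k}.\tag{10}$$

We work in one of two settings.

- *Positive setting.* The $X_k$ are positive reals and the $S_k$ are finite.
- *Formal setting.* We use series $\sum_{d\ge d_0}f_d$, where $f_d$ is a homogeneous Laurent polynomial of degree $d$ in a set of variables. The $X_k$ are Laurent monomials of a common positive degree, times series of the form $1+$ (higher terms).

**Lemma A.** *In either setting, for all partitions $\mu,\nu$,*
$$\sum_{\lambda:\ \mu\prec_\eta\lambda,\ \nu\prec_{\eta'}\lambda}X^\lambda\;=\;S_0\,A^\mu B^\nu\sum_{\rho:\ \rho\prec_{\eta'}\mu,\ \rho\prec_\eta\nu}Y^\rho .$$

For constant $X$ this is the vertex operator commutation relation used in [BCC]. The case $\eta\neq\eta'$ is a form of domino shuffling [Pr]. The case $\eta=\eta'$ is a nonperiodic relative of the whirl and curl relations of [LP] and of the Toda step in [Ka].

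*Proof.* Conjugating all partitions negates $\eta$, $\eta'$ and $k$, and preserves the form of (9). So we may assume $\eta=1$.

**Case $\eta'=1$.** Define $F_k$ by $F_0=1$ and $F_{k+1}=A_kF_k$. For $k>0$ we have $F_k=X_0\cdots X_{k-1}S_k/S_0$. This is a tail of the series $S_0$ divided by $S_0$, so $F_k\to0$ as $k\to+\infty$. Put
$$f_k=F_k-F_{k+1}=\frac{F_k}{S_k},\qquad g_k=\frac1{F_k}-\frac1{F_{k-1}}=\frac{f_{k-1}}{F_kF_{k-1}}.$$
Then $f_{k+1}/f_k=X_k$ and $g_{k+1}/g_k=Y_k$. Multiplying along rows gives
$$X^\lambda=\prod_i\frac{f_{\lambda_i-i+1}}{f_{1-i}},\qquad Y^\rho=\prod_i\frac{g_{\rho_i-i+1}}{g_{1-i}},\qquad A^\mu=\prod_i\frac{F_{\mu_i-i+1}}{F_{1-i}}.$$

Suppose that $\mu$ and $\nu$ have at most $n$ rows. Put $M_i=\max(\mu_i,\nu_i)-i+1$ and $m_i=\min(\mu_i,\nu_i)-i+1$. The conditions on $\lambda$ and $\rho$ are
$$\lambda_1\ge M_1,\qquad M_{i+1}\le\lambda_{i+1}-i<m_i,\qquad M_{i+1}<\rho_i-i+1\le m_i\qquad(1\le i\le n),$$
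with all further rows empty.

If $M_{i+1}\ge m_i$ for some $i$, both sums vanish. Otherwise they telescope:
$$\sum_\lambda X^\lambda=\frac{F_{M_1}}{f_0}\prod_{i=1}^n\frac{F_{M_{i+1}}-F_{m_i}}{f_{-i}},\qquad \sum_\rho Y^\rho=\prod_{i=1}^n\frac{1/F_{m_i}-1/F_{M_{i+1}}}{g_{1-i}}.$$
Since $M_{n+1}=-n$, the first expression is the second multiplied by
$$\frac{F_{M_1}}{f_0}\prod_{i=1}^n\frac{F_{M_{i+1}}F_{m_i}}{F_{1-i}F_{-i}}=\frac{F_0}{f_0}\prod_{i=1}^n\frac{F_{M_i}F_{m_i}}{F_{1-i}^2}=S_0A^\mu A^\nu .$$

**Case $\eta'=-1$.** Encode a partition by
$$N_\lambda(k)=\#\{i\ge1:\lambda_i-i\ge k\}=n_k(\lambda)+\max(-k,0).$$
The functions so obtained are exactly those that satisfy $N(k)-N(k+1)\in\{0,1\}$ and equal $\max(-k,0)$ for large $|k|$. Interlacing becomes
$$\mu\prec_+\lambda\iff N_\mu(k)\le N_\lambda(k)\le N_\mu(k+1)+1\ \text{ for all }k,$$
$$\mu\prec_-\lambda\iff N_\mu(k)\le N_\lambda(k)\le N_\mu(k-1)\ \text{ for all }k.$$

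For a given $k$, write $p=N_\mu(k)$, $q=N_\nu(k)$, $\alpha=p-N_\mu(k+1)$ and $\beta=N_\nu(k-1)-q$. Thus $\alpha,\beta\in\{0,1\}$. The conditions on $\lambda$ and $\rho$ are that, for all $k$,
$$N_\lambda(k)\in U_k=[p,p+1-\alpha]\cap[q,q+\beta],\qquad N_\rho(k)\in V_k=[p-\alpha,p]\cap[q+\beta-1,q].$$
For large $|k|$ both sets equal $\{\max(-k,0)\}$.

Any choice of integers $N(k)\in U_k$, respectively $N(k)\in V_k$, satisfies
$$N(k+1)\le N_\nu(k)\le N(k)\le N_\mu(k+1)+1\le N(k+1)+1,$$
respectively
$$N(k+1)\le N_\mu(k+1)\le N(k)\le N_\nu(k)\le N(k+1)+1.$$
Hence every such choice defines a partition, and both sums factor over $k$.

These inequalities also show that both sums vanish unless $0\le N_\nu(k)-N_\mu(k+1)\le1$ for all $k$. Assume this condition. Applied at $k$ and $k-1$, it gives $q-p\in[-\alpha,1-\alpha]\cap[-\beta,1-\beta]$. So $p=q$ whenever $\alpha\ne\beta$.

Now compare $U_k$ with $p+q-V_k=[p,p+1-\beta]\cap[q,q+\alpha]$. If $\alpha=\beta$, they are equal. If $(\alpha,\beta)=(0,1)$, they are $\{p,p+1\}$ and $\{p\}$ respectively. If $(\alpha,\beta)=(1,0)$, they are $\{p\}$ and $\{p,p+1\}$. In all cases,
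$$\sum_{i\in U_k}X_k^i=S_k^{\beta-\alpha}\sum_{j\in V_k}X_k^{p+q-j}.$$
Divide by $X_k^{\max(-k,0)}$ and multiply over $k$. Since $Y_k=1/X_k$ and
$$\beta-\alpha=n_{k-1}(\nu)-n_k(\nu)+n_{k+1}(\mu)-n_k(\mu)+\mathbf 1_{k=0},$$
the result is the stated identity. ∎

### 3.2 Moves

A site $m$ is a *peak* if $w_m=+$ and $w_{m+1}=-$. Indices are cyclic in the periodic case. At a free end we impose only the condition on the letter that exists.

The *move* at a peak is defined as follows, with $X=X_m$ in (9).

- **Two-sided peak.** Take $(\eta,\eta')=(\eta_m,\eta_{m+1})$. Swap the two letters, and replace $X_{m-1},X_m,X_{m+1}$ by $X_{m-1}A,\ Y,\ X_{m+1}B$. If the two neighbours coincide, that neighbour receives both factors.
- **Free end.** Let $\eta=\eta'$ be the type of the adjacent letter. Change the sign of this letter, replace $X_m$ by $Y$, and multiply the neighbouring weights by $A^2$.

Weights at an end with prescribed partition $\emptyset$ are ignored. Lemma A, with $\mu=\nu$ at a free end, gives
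$$Z_{\rm before}=S_0\,Z_{\rm after}.\tag{11}$$
The configurations that are empty away from the peak have total weight $S_0$. So for positive weights, $S_0=\infty$ implies $Z_{\rm before}=\infty$.

**Theorem 5.** *Let the weights be independent variables $x_{m,k}$. Perform moves, in any order, as long as there is a peak. Let $\Pi_k$ be the product of the series $S_k$ over all moves.*

*(a) In the pure and mixed cases there are finitely many moves (one per hook in the pure case), and $Z=\Pi_0$.*

*(b) In the free and periodic cases the products $\Pi_k$ converge formally, and*
$$Z=\Pi_0\sum_\lambda y^\lambda,\qquad y_k=\frac{\Pi_{k-1}\Pi_{k+1}}{\Pi_k^2}\prod_{\text{sites }m}x_{m,k}.$$

When $x_{m,k}=x_m$, the moves are the commutation and reflection relations of [BCC], and Theorem 5 reduces to the products obtained there.

*Proof.* We first check that the moves are formally legitimate. We claim that at every stage:

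- each $X_{m,k}$ is a Laurent monomial of a degree $d_m$ independent of $k$, times $1+$ (higher terms);
- there are finitely many configurations of each degree $\sum_m d_m|\lambda^m|$, and only the empty one has degree $\le0$.

This holds initially. Suppose it holds before a move at $m$. The configuration with a single box, placed at $m$, shows that $d_m\ge1$, so Lemma A applies. The first property persists by (9).

For the second property, apply Lemma A to the weights $q^{d_m}$. The series counting configurations by degree satisfy $z_{\rm before}(q)=S_0(q)z_{\rm after}(q)$, with coefficients a priori in $\mathbb N\cup\{\infty\}$. Thus $z_{\rm after}\le z_{\rm before}$ coefficientwise, which proves the claim.

(a) Each move shifts a plus letter to the right or turns a final plus into a minus, so the process stops. In the pure case each move removes one hook. The final word is $-\cdots-+\cdots+$ in the pure case and $-\cdots-$ in the mixed case. Only the empty configuration remains, and (11) gives $Z=\Pi_0$.

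(b) A peak always exists. After a move at $m$, that site is not a peak again until a move has occurred at each neighbour. Hence every site, and therefore every letter, takes part in infinitely many moves. Plus letters travel right and minus letters travel left, so every letter takes part in infinitely many moves at site $0$.

The number $d=\sum_md_m>0$ is invariant under moves. Write the degree of a configuration as
$$d\,|\lambda^0|+\sum_{i=1}^Lp_i\,(|\lambda^i|-|\lambda^{i-1}|),$$
where initially $p_i=L+1-i$. By (9), this formula remains valid if we update the $p_i$ as follows.

- An interior move swaps $p_m$ and $p_{m+1}$.
- A move at the right end replaces $p_L$ by $-p_L$.
- A move at the left end replaces $p_1$ by $2d-p_1$.
- A periodic move at site $0$ replaces $(p_1,p_L)$ by $(p_L+d,\,p_1-d)$.

So the number $w_ip_i$ carried by a letter never decreases, and it increases by at least $d$ at each of that letter's moves at site $0$. Hence it tends to $+\infty$.

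Since $w_i(|\lambda^i|-|\lambda^{i-1}|)\ge0$, the least degree of a nonconstant configuration tends to infinity. In particular the degree of the peak being moved tends to infinity, so the $\Pi_k$ converge.

In the limit only constant configurations contribute, with weights $(\prod_mX_m)^\lambda$. Each move multiplies $\prod_mX_{m,k}$ by
$$A_kB_kY_k/X_k=S_{k-1}S_{k+1}/S_k^2.$$
So $\prod_mX_{m,k}$ tends to $y_k$, and (11) gives the result. ∎

## 4. Proof of Theorem 1 and its corollaries

### 4.1 Absorbing the prime forms

Put $T(D)=\tau(D)\langle D,D\rangle^{1/2}$. Let $\eta=\pm1$ and $\deg D_0=-2\eta$, and write $[xy]=T(D_0+\eta(x+y))$. For four distinct points in cyclic order,
$$[x_1x_3][x_2x_4]=[x_1x_2][x_3x_4]+[x_1x_4][x_2x_3].\tag{12}$$
For $\eta=1$ this is (2) multiplied by $\langle D_0,D_0+x_1+x_2+x_3+x_4\rangle$. For $\eta=-1$, apply the case $\eta=1$ to $D_0-x_1-x_2-x_3-x_4$.

In the notation of §2.2,
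$$T(D+\eta(x-y))=K(x,y)\,\langle D,D\rangle^{1/2}\langle D,\eta(x-y)\rangle.$$
Replacing each $K$ in $\psi^\eta_{m,k}(x)$ by the corresponding $T$ therefore multiplies $\psi^\eta_{m,k}(x)$ by
$$\langle D,D\rangle^{1/2}\,\langle D,\ b_{s+1/2}-b_{s-1/2}\rangle.$$
This factor is independent of $x$ and $\eta$, so it cancels in any ratio of two $\psi$'s at the same face. Write $T_{m,k}=T(D_{m,k})$. Identifying the divisors by (3), we can rewrite (4) as
$$X_{m,k}=\left(\frac{T_{m-1,\,k+w_m\eta_m}}{T_{m-1,k}}\right)^{w_m}\left(\frac{T_{m+1,k}}{T_{m+1,\,k-w_{m+1}\eta_{m+1}}}\right)^{w_{m+1}}\frac{T_{m,\,k-\eta_m}}{T_{m,\,k+\eta_{m+1}}}.\tag{13}$$

### 4.2 Moves preserve Fock weights

From now on each letter carries its point $u_i$.

**Lemma B.** *Let letters $m$ and $m+1$ be $(+,\eta,u)$ and $(-,\eta',u')$. If $\eta=\eta'$ and $u\ge u'$, then $S_0=\infty$. Otherwise the move at $m$ produces the Fock weights of the word with these two letters swapped, and*
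$$S_0=\frac{\tau(\Delta_m)\,\tau(\Delta_{m-1}+\delta_{m+1})}{\tau(\Delta_{m-1})\,\tau(\Delta_{m+1})}\,\langle\delta_m,\delta_{m+1}\rangle^{-1},\qquad A_k=\frac{\psi^\eta_{m-1,k}(u)}{\psi^{\eta'}_{m-1,k}(u')}.\tag{14}$$

*Proof.* The swap changes the divisors (3) only on diagonal $m$, and each letter keeps its $\delta_i$. Let $P_k,Q_k,R_k$ denote $T_{m-1,k},T_{m,k},T_{m+1,k}$, and let $Q'_k$ denote $T_{m,k}$ after the swap. By (13),
$$X_k=\frac{P_{k+\eta}R_{k+\eta'}Q_{k-\eta}}{P_kR_kQ_{k+\eta'}}.\tag{15}$$

For a given $k$, put
$$D=D_{m-1,k},\quad a=a_{r_{m-1}+k+\eta/2},\quad b=b_{s_{m-1}+k-\eta'/2},\quad \delta=\eta(u-a),\quad\delta'=\eta'(u'-b).$$
Then $P_k,Q_k,Q'_k,R_k$ are the values of $T$ at $D$, $D+\delta$, $D+\delta'$, $D+\delta+\delta'$. Hence
$$\widetilde S_k:=\frac{Q_kQ'_k}{P_kR_k}=\frac{\tau(D+\delta)\,\tau(D+\delta')}{\tau(D)\,\tau(D+\delta+\delta')}\,\langle\delta,\delta'\rangle^{-1}.$$
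The arcs $I_a,I_b$ are compact, disjoint, and avoid $u$ and $u'$. So $\widetilde S_k$ lies between two positive constants independent of $k$. We now compare $\widetilde S_k$ with $S_k$.

*Case $\eta'=-\eta$.* Take $D_0=D-\eta(a+u')$. Then
$$[au']=P_k,\quad[uu']=Q_k,\quad[ab]=Q'_k,\quad[ub]=R_k,\quad[bu']=P_{k+\eta},\quad[au]=R_{k-\eta}.$$
The points $a,u,b,u'$ are in cyclic order, so (12) gives $Q_kQ'_k=P_kR_k+P_{k+\eta}R_{k-\eta}$. Thus $\widetilde S_k=1+X_k=S_k$.

*Case $\eta'=\eta$.* Take $D_0=D-\eta(a+b)$. Then
$$[ab]=P_k,\quad[ub]=Q_k,\quad[au']=Q'_k,\quad[uu']=R_k,\quad[au]=Q_{k-\eta},\quad[u'b]=Q'_{k+\eta}.$$
By (15) and (12),
$$\widetilde S_k-X_k\widetilde S_{k+\eta}=\frac{[ub][au']-[au][u'b]}{[ab][uu']}=\begin{cases}1&\text{if }u<u',\\0&\text{if }u=u',\\-1&\text{if }u>u'.\end{cases}$$

If $u\ge u'$, then $X_k\ge\widetilde S_k/\widetilde S_{k+\eta}$. The terms of the series $S_0$ are then bounded away from zero, so $S_0=\infty$.

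If $u<u'$, iterating the relation expresses $\widetilde S_k$ as a partial sum of $S_k$ plus the positive remainder $X_kX_{k+\eta}\cdots X_{k+(n-1)\eta}\widetilde S_{k+n\eta}$. So $S_k$ converges and its terms tend to $0$. Since $\widetilde S$ is bounded, the remainder tends to $0$, and $S_k=\widetilde S_k$.

This proves the formula for $S_0$. Now substitute (15) and $S=QQ'/(PR)$ into (9). Using $G_{k-\eta}G_{k+\eta}=G_{k-\eta'}G_{k+\eta'}$, valid for any sequence $G$, we obtain
$$A_k=\frac{Q_{k-\eta}Q'_{k+\eta'}P_{k+\eta}}{Q_kQ'_kP_{k+\eta'}},\qquad B_k=\frac{Q_{k-\eta'}Q'_{k+\eta}R_{k-\eta}}{Q_kQ'_kR_{k-\eta'}},\qquad Y_k=\frac{P_kR_kQ'_{k-\eta'}}{P_{k-\eta'}R_{k-\eta}Q'_{k+\eta}}.$$
By (13), $A_k$ and $B_k$ are the ratios of new to old Fock weights at sites $m-1$ and $m+1$, and $Y_k$ is the new Fock weight at site $m$.

Finally, by §4.1, $\psi^\eta_{m-1,k}(u)$ and $\psi^{\eta'}_{m-1,k}(u')$ equal $Q_{k-\eta}P_{k+\eta}/Q_k$ and $Q'_kP_{k+\eta'}/Q'_{k+\eta'}$ up to a common factor. This gives the formula for $A_k$ in (14). ∎

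### 4.3 Conclusion of the proofs

*Proof of Theorem 1.* Sort the word by moves. The two letters of each hook are swapped exactly once. If some even hook has $u_i\ge u_j$, the first such hook reached has $S_0=\infty$, so $Z=\infty$.

Otherwise Lemma B applies at every step. On the right side of (6), a move at $m$ deletes the hook factor $\langle\delta_m,\delta_{m+1}\rangle^{-1}$. It also replaces $\tau(\Delta_m)/\tau(\Delta_{m-1})$ by $\tau(\Delta_{m+1})/\tau(\Delta_{m-1}+\delta_{m+1})$, and changes nothing else.

By (14) and (11), the move divides both sides of (6) by $S_0$. For the final word $-\cdots-+\cdots+$, both sides equal $1$. ∎

*Proof of Corollary 2.* We use the following parametrization theorem ([Fo, BCT], based on [KO]; see [BT, §2] for the square lattice conventions).

> Every doubly periodic positive edge weighting of the square lattice has the same face weights as a Fock weighting on some M-curve, with real $t$. The zig-zag paths carry points of one oval, periodically. The points of the four families of parallel paths occupy four disjoint arcs, in the cyclic order of the directions of the families.

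Give the faces on diagonal $0$ a constant weight, chosen so that $\prod_{m=0}^{L-1}\prod_{k=1}^nX_{m,k}=1$. Repeat the strip periodically over the plane. Positive face weights on a torus with product $1$ come from positive edge weights, so the theorem applies.

The zig-zag paths parallel to the strip alternate in direction and carry the points $u_i$. The two transversal families carry the $a_j$ and the $b_j$. Fock's discrete Abel map changes by plus or minus the point of each path crossed, according to the direction of that path. It therefore agrees with (3) up to an additive constant and an overall sign. Both can be absorbed into $t$, because $\theta$ is even. The face weights are then given by (5). ∎

*Proof of Corollary 3.* Apply Theorem 1 to the central $2n$ letters, with $t$ replaced by $t-\operatorname{Ab}\Delta^+$. With this normalization the weights do not depend on $n$, so the partition functions increase to $Z$.

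The series $\xi$ and $\zeta$ converge, so the theta factors converge. The logarithm of the cross-ratio is smooth and vanishes when $u_i=a$ or $u'_j=b$. It is therefore $O(\operatorname{dist}(u_i,a)\operatorname{dist}(u'_j,b))$, and the double product converges absolutely. ∎

## 5. Proof of Theorem 4

The plan is to show that a move at the free end replaces the letter $(+,\eta,u)$ by $(-,\eta,\bar u)$ and preserves the form of the weights.

By (7), if $D$ is self-dual then so is $D+\bar x-x$, for any $x\in C$. The hypotheses therefore make every $D_{L,k}$ self-dual.

**Step 1: a quadratic identity.** For self-dual $D$, $x\ne o_\pm$ and $\eta=\pm1$, we claim that
$$\tau(D+\eta(o_\eta-x))^2=c(x)\,\tau(D)\,\tau(D+\eta(\bar x-x)),\tag{16}$$
where
$$c(x)=c(\bar x)=\frac{2\,e(x,o_+)\,e(x,o_-)}{e(o_+,o_-)\,e(x,\bar x)}.$$
Identities of this kind are classical for ramified double covers [Fay, Chapter V]. We derive this one directly.

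Apply (2) to the points $o_+,x,o_-,\bar x$ and the divisor $D-x-o_-$. The result is
$$\tau(D+o_+-x)\,\tau(D+\bar x-o_-)=\frac{c(x)}2\Big(\tau(D+o_+-o_-)\,\tau(D+\bar x-x)+\tau(D+o_+-o_-+\bar x-x)\,\tau(D)\Big).$$
By (7), the two factors on the left are equal, and each term in the bracket equals $\tau(D)\tau(D+\bar x-x)$. This proves (16) for $\eta=1$ at $x$, and for $\eta=-1$ at $\bar x$.

**Step 2: either fixed point gives the boundary weights.** Put $a^\pm=a_{r_L+k\pm1/2}$ and $b^\pm=\sigma a^\pm$. Apply (16) with $D=D_{L,k}$, once with $x=a^\eta$ and once with $x=b^{-\eta}$. Substituting into the definition of $\psi$ gives
$$\psi^\eta_{L,k}(o_\eta)^2=\frac{\tau(D_{L,k+1})\,\tau(D_{L,k-1})}{e(a^+,b^+)\,e(a^-,b^-)}\cdot\frac{e(a^+,o_+)\,e(a^-,o_-)}{e(a^+,o_-)\,e(a^-,o_+)}.$$
The right side does not depend on $\eta$. Hence $X_L$ is given by (4) with $(\eta_{L+1},u_{L+1})=(\eta,o_\eta)$, for either value of $\eta$.

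**Step 3: a reflection identity.** Suppose that the last letter is $(+,\eta,u)$. Write $o=o_\eta$ and $\psi=\psi^\eta_{L-1,k}$. We claim that
$$\psi(o)^2=\psi(u)\,\psi(\bar u).\tag{17}$$

Put $D=D_{L-1,k}$, $a=a_{r_L+k-\eta/2}$ and $b=\bar a$. Up to a factor independent of $x$,
$$\psi(x)=\frac{e(x,a)}{e(x,b)}\cdot\frac{\tau(D+\eta(x-b))}{\tau(D+\eta(x-a))}.$$
The first ratio equals $1$ at $o$ and takes reciprocal values at $u$ and $\bar u$.

For the second ratio, note that $D+\eta(u-a)=D_{L,k}$ and $D+\eta(u-b)=D_{L,k-\eta}$ are self-dual. Applying (16) to them with $x=u$ gives
$$\tau(D+\eta(o-v))^2=c(u)\,\tau(D+\eta(u-v))\,\tau(D+\eta(\bar u-v))\qquad(v=a,b).\tag{18}$$
Dividing the case $v=b$ by the case $v=a$ proves (17).

**Step 4: the move at the free end.** Append an auxiliary letter $(-,\eta,o)$. By Step 2, $X_L$ is the Fock weight of the resulting two-sided peak, which has the same $S,A,Y$ as the move at the free end. By Lemma B, $S_0=\infty$ if $u\ge o$.

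Assume $u<o$. Then (14) and (17) give
$$A_k=\frac{\psi(u)}{\psi(o)}=\frac{\psi(o)}{\psi(\bar u)},\qquad A_k^2=\frac{\psi(u)}{\psi(\bar u)}.\tag{19}$$

Let the *reflected word* be obtained by replacing the last letter $(+,\eta,u)$ by $(-,\eta,\bar u)$. Both $r_L$ and $s_L$ decrease by $\eta$, and $\delta_L$ becomes $\sigma\delta_L$. The divisor $\Delta_L$ becomes
$$\Delta'_L=\Delta_L-\delta_L+\sigma\delta_L,$$
which is self-dual. So the reflected word satisfies the two symmetry assumptions of Theorem 4.

We check that the move produces the weights of the reflected word. At site $L-1$ this follows from (4) and the last equality in (19).

For site $L$, consider the word made of the first $L-1$ letters followed by $(+,\eta,o)$ and $(-,\eta,\bar u)$. Since $o<\bar u$, Lemma B applies at its site $L$. By (14) and (19), that move has the same sequence $A$ as ours. By (10), it has the same sequence $Y$.

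Thus $Y$ is the Fock weight at site $L$ of the word ending in $(-,\eta,\bar u),(+,\eta,o)$. By Step 2, this is the boundary weight of the reflected word.

**Step 5: the factor produced by this move.** Take $k=0$, so that $a=v_L$ and $b=\bar a$. By (14),
$$S_0=\frac{\tau(\Delta_L)\,\tau(\Delta_{L-1}+\eta(o-b))}{\tau(\Delta_{L-1})\,\tau(\Delta_L+\eta(o-b))}\cdot\frac{e(u,b)\,e(a,o)}{e(u,o)\,e(a,b)}.$$
Equation (18) with $v=b$, and equation (16) with $D=\Delta_L$ and $x=b$, give
$$\tau(\Delta_{L-1}+\eta(o-b))^2=c(u)\,\tau(D_{L,-\eta})\,\tau(\Delta'_L),$$
$$\tau(\Delta_L+\eta(o-b))^2=c(a)\,\tau(\Delta_L)\,\tau(D_{L,-\eta}).$$
Moreover, with $o'=o_{-\eta}$,
$$\frac{c(u)}{c(a)}\left(\frac{e(u,b)\,e(a,o)}{e(u,o)\,e(a,b)}\right)^2=\frac{e(u,b)^2}{e(u,\bar u)\,e(a,b)}\cdot\frac{e(u,o')\,e(a,o)}{e(u,o)\,e(a,o')}=\kappa_L^2 .$$
All quantities are positive, so
$$S_0=\kappa_L\,\frac{\sqrt{\tau(\Delta_L)\,\tau(\Delta'_L)}}{\tau(\Delta_{L-1})}.\tag{20}$$

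**Step 6: conclusion.** Suppose that the inequalities in Theorem 4 hold. They persist under moves, because each even hook $(i,L)$ created by a reflection satisfies $u_i<o<\bar u$.

An interior move divides both sides of (8) by $S_0$, exactly as in the proof of Theorem 1.

A move at the free end leaves $\Delta^-+\sigma\Delta^+$ unchanged. It turns each pair of plus letters $(i,L)$ into a hook with the same factor $\langle\delta_i,\sigma\delta_L\rangle^{-1}$. It therefore divides the right side of (8) by
$$\sqrt{\frac{\tau(\Delta'_L)}{\tau(\Delta_L)}}\cdot\frac{\kappa_L\,\tau(\Delta_L)}{\tau(\Delta_{L-1})}.$$
This equals $S_0$ by (20), and by (11) the left side is divided by the same factor. After finitely many moves all signs are minus, and both sides of (8) equal $1$.

Finally, suppose that one of the inequalities fails. Any sequence of moves ending in the all-minus word must swap the letters of every hook and reflect every plus letter. So the process reaches a peak with $S_0=\infty$, and $Z^{\rm mixed}=\infty$. ∎
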